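# Random walks contain independent samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markov chain on $n$ states with spectral gap $\gamma$. We prove that its first $C\gamma^{-1}m\log(2+n/m)$ transitions can be coupled to contain $m$ independent stationary transitions, with high probability as $m\to\infty$. This bound is optimal for $m\le n$. For $m\ge n$ and sufficiently good expanders, $(2+\varepsilon)m$ steps suffice, and the constant $2$ is optimal.

Thus, from linear time on, the trace of a random walk on any expander contains a binomial random subgraph of comparable density, and inherits all of its likely increasing properties. On regular expanders we show that small-subgraph thresholds of order at least $n$ are the same in the two models. In particular, we answer a question of Krivelevich and Michaeli about random regular graphs.

## 1. Introduction

The trace of a random walk is the set of edges it traverses. A basic question is when the trace behaves like a set of independently chosen edges.

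### 1.1 Previous results

This question has mostly been studied one property at a time.

Krivelevich and Michaeli [KM] considered a fixed graph $H$ containing a cycle. Write $m_0(H)=\max_{H'\subseteq H}e(H')/v(H')$. They showed that for $p\ge n^{-1/m_0(H)+\varepsilon}$, the graph $H$ appears in the trace of a walk on $G(n,p)$ at time $n^{2-1/m_0(H)}$, as it does in $G(n,m)$. They asked what happens on other expanders, and specifically on random regular graphs.

Frieze, Krivelevich, Michaeli and Peled [FKMP] proved that the trace on $G(n,p)$, with $np\ge C_\varepsilon\log n$, is Hamiltonian at time $(1+\varepsilon)n\log n$. Chen and Wang [CW] recently proved the same for regular graphs with a sufficiently small normalized second eigenvalue.

Two general methods produce $m$ independent edges inside a trace.

* One can keep one edge per mixing time. On a bounded-degree expander this takes order $m\log n$ steps.
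* One can use the list model of Barber and Long [BL], or the soft local times of Popov and Teixeira [PT] and Černý and Teixeira [ČT]. These methods control a local time simultaneously at every vertex. On a bounded-degree expander they require at least order $n\log n$ steps.

Both methods lose a logarithmic factor at linear time, when a positive proportion of the vertices is still unvisited.

Comparisons without this loss are known for special statistics, such as hitting a set or counting visits to it [AKS, Gil]. Expander walks also approximate independent samples for symmetric functions of labels from an alphabet $\Sigma$, with error $O(|\Sigma|\lambda)$, where $\lambda$ is the normalized second eigenvalue [JMR]. This bound is vacuous when the labels are the vertices themselves.

We remove the logarithmic loss for all increasing properties at once.

### 1.2 New results

Let $P$ be an irreducible Markov kernel on a set $V$ of $n\ge2$ states, with stationary distribution $\pi$. We do not assume reversibility. Norms of functions on $V$ are taken with respect to $\pi$. For a kernel $K$ preserving $\pi$, let $\lambda(K)$ be its operator norm on the mean-zero functions in $L^2(\pi)$. The spectral gap of $P$ is
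$$\gamma=\min\{\langle f,f-Pf\rangle:\ \pi(f)=0,\ \|f\|_2=1\}.$$

An *edge* is a pair $e=(e^-,e^+)$ with $P(e^-,e^+)>0$. Let $\nu(x,y)=\pi(x)P(x,y)$. Write

* $\Gamma_t$ for the multiset of the first $t$ edges traversed by the stationary chain;
* $I_m$ for the multiset of $m$ independent samples from $\nu$.

Inclusion of multisets respects multiplicities. For simple random walk on a graph, $\nu$ is uniform on the oriented edges.

**Theorem 1.** *In each of the following cases there is a coupling with*
$$\mathbb P(I_m\subseteq\Gamma_t)\ge 1-\exp(-m^{1/9}).$$

*(a) $m\ge C$ and $t\ge C\gamma^{-1}m\log(2+n/m)$, where $C$ is an absolute constant.*

*(b) $m\ge C_\varepsilon$ and $t\ge(1+\varepsilon)(k+1)m$, where $k\ge1$ is an integer with $\lambda(P)^k\le(2+n/m)^{-C_\varepsilon}$. Here $\varepsilon>0$ is arbitrary and $C_\varepsilon$ depends only on $\varepsilon$.*

*For simple random walk on a connected simple graph, both statements hold from any starting vertex.*

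For $m\ge n$, part (a) needs $O(m/\gamma)$ steps, and part (b) needs only $(2+\varepsilon)m$ steps once $\lambda(P)\le3^{-C_\varepsilon}$. There is no assumption on degrees, girth or $\min_x\pi(x)$. Section 8 shows that (a) is optimal for $m\le n$ and that the constant $2$ cannot be lowered.

For a connected graph $G$, let $G[m]$ keep each edge independently with probability $1-e^{-m/e(G)}$. This is the set of edges obtained from a Poisson$(m)$ number of uniform samples. For a nontrivial increasing family $\mathcal F$ of edge sets, define its threshold $m_c$ by $\mathbb P(G[m_c]\in\mathcal F)=1/2$. In statements about graph properties, we forget orientations and multiplicities in $\Gamma_t$.

**Theorem 2.** *Consider simple random walk on a connected $n$-vertex graph $G$, and let $\mathcal F$ be a nontrivial increasing family.*

*(a) For every $\delta>0$, we have $\mathbb P(\Gamma_t\in\mathcal F)\ge1-\delta$ whenever $t\ge C_\delta\gamma^{-1}m_c\log(2+n/m_c)$.*

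*(b) Suppose that $G$ is regular, that $\gamma\ge\gamma_0>0$, that $m_c\ge an$ with $a>0$, and that the minimal members of $\mathcal F$ have at most $\ell$ edges. Then $\mathbb P(\Gamma_t\in\mathcal F)\le C(\gamma_0,a,\ell)\,t/m_c$ for all $t$.*

So on every regular expander, a fixed graph has the same threshold in the trace as in the random subgraph, up to constants, provided the latter threshold is $\Omega(n)$.

**Corollary 3.** *In the following statements, probabilities include the choice of the host graph.*

*(a) For every $\varepsilon>0$ there is $C$ such that, if $np\ge C\log n$ and $n\le m\le n^2p/C$, then the trace of $\lceil(2+\varepsilon)m\rceil$ steps on $G(n,p)$ can be coupled to contain $G(n,m)$ with high probability.*

*(b) Let $H$ be a fixed graph containing a cycle, and let $d\gg\max\{\log n,\ n^{1-1/m_0(H)}\}$. The threshold for the appearance of $H$ in the trace on a random $d$-regular graph is $n^{2-1/m_0(H)}$.*

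Part (b) answers the final question of [KM], in a wider range of $d$ than was asked. (Their slightly lazy walk differs from ours only by a time change.) Part (a), together with the Hamiltonicity threshold $\frac12n\log n$ of $G(n,m)$ [KS], recovers the Hamiltonicity theorem of [FKMP] with its sharp constant.

### 1.3 Idea of the proof

We start with independent edges and replace them, a few at a time, by short walks. We show that no replacement noticeably decreases the probability of any increasing event.

Call an edge *pivotal* if adding it makes the event occur. We need to show that extending a walk finds pivotal edges almost as efficiently as independent sampling does. There are two obstacles.

First, the pivotal set depends on the walk and might lie far from its tip. However, the event sees only an unordered multiset. The independent edges that have not yet been replaced conceal the position of the tip (Section 3).

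Second, the pivotal set grows as the walk proceeds, and the time needed to reach it depends on its size. We handle all sizes together using a test whose successes are rarely counted twice (Sections 4 and 5).

The replacement scheme is in the spirit of Lindeberg's method. Hiding a path in independent noise is related to the detection problem of [ACHZ]. The proof of Theorem 1 uses only standard concentration bounds, the maximal ergodic inequality and Strassen's theorem.

## 2. The replacement step

We identify multisets with nonnegative integer functions on the edges, so $+$ denotes union with multiplicity. For random multisets, write $X\preceq_\beta X'$ if
$$\mathbb P(X\in\mathcal F)\le\mathbb P(X'\in\mathcal F)+\beta$$
for every increasing family $\mathcal F$ of multisets.

Errors add when such relations are chained. A relation is preserved if an independent multiset is added to both sides. If $X$ and $X'$ take finitely many values, then $X\preceq_\beta X'$ is equivalent to the existence of a coupling with $\mathbb P(X\subseteq X')\ge1-\beta$. This is Strassen's theorem [Str], which in this case follows from max-flow min-cut.

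Throughout Sections 2–5, fix an integer $M\ge1$ and positive parameters
$$\rho\le\frac1{100},\qquad \frac1s\le\theta\le\rho,\qquad q=1-\theta,\qquad L=\Big(2+\frac ns\Big)^{5/\rho},\qquad \eta=\frac{\rho^2}{4L}.$$
Fix also a kernel $Q$ preserving $\pi$ with
$$\lambda(Q)\le\eta.\tag{1}$$

The *sampled walk* starts at $Z_0\sim\pi$. At each step $t\ge1$ it chooses
$$E_t^-\sim Q(Z_{t-1},\cdot),\qquad Z_t=E_t^+\sim P(E_t^-,\cdot),$$
and records the edge $E_t$. Each $E_t$ has law $\nu$. We write $\mathbb P_z$ for the law of the sampled walk started at $z$.

Let $T$ be independent of the walk, with $\mathbb P(T=t)=\theta q^t$ for $t\ge0$. The walk stopped at $T$ is called a *strand*. Its *tip* is $Z_T$, and its multiset is $W=E_1+\dots+E_T$.

Take the following objects to be independent:

* a multiset $N=N_s$, whose multiplicities are independent Poisson variables with means $s\nu(e)$;
* strands $W^1,\dots,W^{M-1}$ and $W^M=W$;
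* a multiset $S$ of independent samples from $\nu$, whose number is geometric on $\{0,1,\dots\}$ with mean $\mu=(1-20\rho)/\theta$.

Put $B=N+W^1+\dots+W^{M-1}$.

**Proposition 4.** *We have $B+S\preceq_\beta B+W$, where*
$$\beta=\theta^{-1}\big(\beta_1+\rho^{\rho/\theta-1}\big),\qquad \beta_1=e^{-2\rho^2M}+e^{-s/3}.$$

Thus, in the presence of the background $B$, a strand can replace a batch of independent edges of almost the same expected size.

## 3. Hiding the tip

For a multiset $D$, let $\deg_D(x)$ be the sum of the indegree and outdegree of $x$ in $D$. Define
$$w_D(x)=\frac{\deg_D(x)}{s\pi(x)},\qquad c_D(e)=1+w_D(e^-)+w_D(e^+).$$
Call the strand $W$ *hidden* if
$$\prod_{i=T-j+1}^{T}c_{N+W}(E_i)\le L^j\qquad\text{for all }1\le j\le T.$$
This event depends only on $N$ and on the strand in question.

**Lemma 5.** *For every multiset $D$, the function*
$$\varphi_D(z)=\frac{\mathbb P(W\text{ is hidden},\ Z_T=z\mid N+W=D)}{\pi(z)}$$
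*satisfies $\|\varphi_D\|_2\le4L$.*

*Proof.* Fix $D$. Write $c=c_D$, $p=\mathbb P(N+W=D)$ and $W_t=E_1+\dots+E_t$. Define
$$U_0=1,\qquad U_t=\min\{1,\ LU_{t-1}/c(E_t)\}.$$
Since $D$ is fixed, $U_t$ depends only on the walk. On the event $N+W=D$, the strand is hidden exactly when $U_T=1$. Hence $p\varphi_D\le F$, where
$$\pi(z)F(z)=\sum_{t\ge0}\theta q^t\,\mathbb E[U_t;\ N+W_t=D,\ Z_t=z].$$
Note that $\|F\|_1\le p$.

For every fixed multiset $D'$ and edge $e$, the formula for Poisson probabilities gives
$$\mathbb P(N+D'+e=D)\le\frac{D(e)}{s\nu(e)}\,\mathbb P(N+D'=D).\tag{2}$$

The term $t=0$ in the definition of $\pi(z)F(z)$ is $\pi(z)\theta\,\mathbb P(N=D)\le\pi(z)p$. For $t\ge1$, condition on the walk up to time $t-1$, and sum over $Z_{t-1}=y$ and $E_t=(x,z)$. Using $U_t\le LU_{t-1}/c(E_t)$ and (2), we obtain
$$\pi(z)F(z)\le\pi(z)p+L\sum_{x,y}\pi(y)F(y)Q(y,x)\,\frac{D(x,z)}{s\pi(x)c(x,z)}.$$
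In other words, $F\le p+L\,RQ^*F$, where $Q^*$ is the adjoint of $Q$ in $L^2(\pi)$ and
$$Rg(z)=\frac1{\pi(z)}\sum_x a(x,z)g(x),\qquad a(x,z)=\frac{D(x,z)}{s\,c(x,z)}.$$

By the definition of $c$, we have $\sum_xa(x,z)\le\pi(z)$ and $\sum_za(x,z)\le\pi(x)$. Cauchy–Schwarz therefore gives
$$\|Rg\|_2^2\le\sum_{x,z}a(x,z)g(x)^2\le\|g\|_2^2.$$
Also $\|Q^*F\|_2\le\|F\|_1+\eta\|F\|_2$ by (1). Consequently
$$\|F\|_2\le p+Lp+L\eta\|F\|_2.$$
Since $L\eta\le1/2$, we conclude that $\|F\|_2\le4Lp$. ∎

**Lemma 6.** *On the event $|N|\le2s$, we have $\mathbb P(W\text{ is not hidden}\mid N)\le\rho$.*

*Proof.* Extend $(E_i)$ to a two-sided stationary sequence, independent of $N$ and $T$. Put
$$D^{(i)}=N+\sum_{|j-i|\le T}E_j,\qquad \xi_i=\log c_{D^{(i)}}(E_i).$$
Given $N$ and $T$, the sequence $(\xi_i)$ is stationary and nonnegative. For $1\le i\le T$ we have $\xi_i\ge\log c_{N+W}(E_i)$.

If $W$ is not hidden, then some average $(\xi_T+\dots+\xi_{T-j+1})/j$ exceeds $\log L$. By the maximal ergodic inequality, this has conditional probability at most $\mathbb E[\xi_0\mid N,T]/\log L$. Averaging over $T$ and applying Jensen's inequality gives
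$$\mathbb P(W\text{ is not hidden}\mid N)\le\frac{\log\mathbb E[c_{D^{(0)}}(E_0)\mid N]}{\log L}.\tag{3}$$

Each endpoint $v$ of $E_0$ has law $\pi$, so $\mathbb E[\deg_N(v)/\pi(v)\mid N]=2|N|$.

Now let $v'$ be an endpoint of $E_j$. Then $\mathbb E[\mathbf 1_{v=v'}/\pi(v)]$ is the matrix trace of the kernel leading from the earlier of $v,v'$ to the later. This kernel is a product of copies of $P$ and $|j|$ copies of $Q$, so its trace is at most $1+n\eta^{|j|}$.

There are four pairs $(v,v')$ for each $j$. Since $\mathbb E(2T+1)\le2/\theta\le2s$ and $\sum_{j\in\mathbb Z}\eta^{|j|}\le3$, we get
$$\mathbb E[c_{D^{(0)}}(E_0)\mid N]\le1+\frac{4|N|+8s+12n}{s}\le17+\frac{12n}s\le\Big(2+\frac ns\Big)^5=L^\rho.$$
Substituting in (3) proves the lemma. ∎

The other $M-1$ strands turn this estimate into one that holds for all but a very unlikely set of observed multisets.

**Lemma 7.** *Let $D=B+W$, and define*
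$$\psi_D(z)=\frac{\mathbb P(W\text{ is hidden},\ Z_T=z\mid D)}{\pi(z)}.$$
*Then $\|\psi_D\|_2\le4L$ always, and $\mathbb E\big(1-2\rho-\|\psi_D\|_1\big)_+\le\beta_1$.*

*Proof.* Conditioning first on the other strands shows that $\psi_D=\mathbb E[\varphi_{N+W}\mid D]$. The norm bound follows from Lemma 5 and convexity.

Let $f$ be the fraction of the strands $W^1,\dots,W^M$ that are hidden. Given $N$, these $M$ events are independent. Lemma 6, Hoeffding's inequality and the bound $\mathbb P(|N|>2s)\le e^{-s/3}$ give $\mathbb P(f<1-2\rho)\le\beta_1$. By symmetry between the strands,
$$\|\psi_D\|_1=\mathbb E[f\mid D]\ge1-2\rho-\mathbb P(f<1-2\rho\mid D).$$
This proves the second assertion. ∎

## 4. A test for hitting a set

The *level* of a nonempty edge set $A$ is the integer $b\ge1$ with $\rho^b<\nu(A)\le\rho^{b-1}$. For $i\ge1$ put $h_i^A(z)=\mathbb P_z(E_i\in A)$.

The sampled walk *passes the test for $A$* if both of the following hold, where $b$ is the level of $A$:

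* **(T1)** $E_b\in A$, and $E_j\notin A$ for $1\le j<b$;
* **(T2)** $h_i^A(Z_{b-i})\le2\rho^i$ for $1\le i<b$.

Condition (T2) says that the hit remained unlikely at every intermediate time.

**Lemma 8.** *Suppose $\psi\ge0$, $\|\psi\|_1\le1$ and $\|\psi\|_2\le4L$. Let $\mathbb P_\psi=\sum_z\pi(z)\psi(z)\mathbb P_z$. Then*
$$\mathbb P_\psi(\text{the walk passes the test for }A)\ge(\|\psi\|_1-5\rho)\,\nu(A).$$

*Proof.* Write $\alpha=\nu(A)$ and $h_i=h_i^A$. Under $\mathbb P_\psi$, the density of $E_j$ with respect to $\nu$ differs from the constant $\|\psi\|_1$ by at most $4L\eta^j\le\rho^{2j}$ in $L^2(\nu)$. Thus
$$\mathbb P_\psi(E_b\in A)\ge\|\psi\|_1\alpha-\rho^{2b},\tag{4}$$
and for every function $u\ge0$ on the edges,
$$\mathbb E_\psi u(E_j)\le\nu(u)+\rho^{2j}\|u\|_{L^2(\nu)}.\tag{5}$$

We have $h_i=(QP)^{i-1}Qg$, where $g(x)=\sum_{y:(x,y)\in A}P(x,y)$. The function $g$ takes values in $[0,1]$ and has mean $\alpha$. Hence $g_i=|h_i-\alpha|$ satisfies $\|g_i\|_2\le\rho^{2i}\sqrt\alpha$.

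Let $i,j\ge1$ with $i+j=b$. By the Markov property, (5) and Cauchy–Schwarz,
$$\begin{aligned}\mathbb P_\psi(E_j\in A,\ E_b\in A)&\le\mathbb E_\psi\big[\mathbf 1_A(E_j)(\alpha+g_i(Z_j))\big]\\&\le\alpha^2+\alpha\rho^{2j}+\alpha\rho^{2i}+\rho^{2b}.\end{aligned}\tag{6}$$

Since $\alpha\le\rho^i$, the inequality $h_i>2\rho^i$ implies both $g_i>\rho^i$ and $h_i\le2g_i$. So (5) also gives
$$\begin{aligned}\mathbb P_\psi(h_i(Z_j)>2\rho^i,\ E_b\in A)&\le\mathbb E_\psi\big[2g_i(Z_j);\ g_i(Z_j)>\rho^i\big]\\&\le2\rho^{3i}\alpha+2\rho^{2b}.\end{aligned}\tag{7}$$

Subtract (6) and (7), for all $1\le i<b$, from (4). Since $\rho^b<\alpha\le\rho^{b-1}$, the total loss from $\|\psi\|_1\alpha$ is at most
$$\alpha\Big((b-1)\rho^{b-1}+3b\rho^b+2\sum_{i\ge1}(\rho^{2i}+\rho^{3i})\Big)\le5\rho\alpha.\qquad∎$$

## 5. Proof of Proposition 4

Fix an increasing family $\mathcal F$, and let $Y$ be one further independent sample from $\nu$. Put
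$$\Delta_W=\mathbb P(B+W\in\mathcal F)-\mathbb P(B\in\mathcal F),$$
$$\Delta_Y=\mathbb P(B+W+Y\in\mathcal F)-\mathbb P(B+W\in\mathcal F).$$
We first prove that
$$\Delta_W\ge\mu\Delta_Y-\beta.\tag{8}$$

Continue the sampled walk defining $W$ forever. Let
$$D_t=B+E_1+\dots+E_t,\qquad\tau=\inf\{t\ge0:D_t\in\mathcal F\}.$$
For $t<\tau$, let $A_t=\{e:D_t+e\in\mathcal F\}$ be the set of pivotal edges. These sets increase with $t$ as long as $t<\tau$. For $t\ge\tau$ put $A_t=\varnothing$. Let $\alpha_t=\nu(A_t)$, and let $b_t$ be the level of $A_t$, with $b_t=\infty$ if $A_t$ is empty. Then
$$\Delta_W=\mathbb P(1\le\tau\le T)=\mathbb E[q^\tau;\ 1\le\tau<\infty],\qquad\Delta_Y=\mathbb E\alpha_T.$$

Call $t$ *successful* if $A_t\ne\varnothing$ and the walk after time $t$ passes the test for $A_t$. We estimate
$$\Phi=\sum_{t\ge0}\mathbb E\big[q^{t+b_t};\ t\text{ is successful}\big]$$
from both sides.

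### Lower bound on $\Phi$

Since $T$ is independent of $B$ and of the infinite walk,
$$\theta\Phi=\mathbb E[q^{b_T};\ T\text{ is successful}].$$
The set $A_T$ is determined by $D=D_T=B+W$. Given $N$ and all the strands, the walk after time $T$ has law $\mathbb P_{Z_T}$. Lemmas 7 and 8 therefore give
$$\theta\Phi\ge\mathbb E\big[q^{b_T}\alpha_T(\|\psi_D\|_1-5\rho)\big]\ge(1-7\rho)\,\mathbb E[q^{b_T}\alpha_T]-\beta_1.$$
If $b_T\le\rho/\theta$, then $q^{b_T}\ge1-\rho$. Otherwise $\alpha_T\le\rho^{\rho/\theta-1}$. It follows that
$$\Phi\ge\frac{1-8\rho}{\theta}\,\Delta_Y-\beta.\tag{9}$$

### Upper bound on $\Phi$

If $t$ is successful, then $E_{t+b_t}\in A_t$, so $t<\tau\le t+b_t$.

Suppose that $t<t'$ are both successful. Then $t'<\tau\le t+b_t$ and $A_t\subseteq A_{t'}$. By (T1), the time $t'+b_{t'}$ is the first time after $t'$ at which the walk records an edge of $A_{t'}$. Hence
$$t'+b_{t'}\le t+b_t,\qquad\text{and in particular } b_{t'}<b_t.\tag{10}$$

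Let $\sigma_b=\inf\{t:b_t=b\}$. For $i\ge b$, let $J_{b,i}$ be the event that $\sigma_b<\infty$ and that some $t<\sigma_b$ satisfies
$$h_i^{A_t}(Z_{\sigma_b})\le2\rho^i\qquad\text{and}\qquad E_{\sigma_b+i}\in A_t.$$
The sets $A_t$ with $t<\sigma_b$ are nested. Among those satisfying the first condition, if there are any, there is a largest one, and it is known at time $\sigma_b$. So, given $B$ and the walk up to time $\sigma_b$, the event $J_{b,i}$ has probability at most $2\rho^i$.

The last successful time, if there is one, has weight $q^{t+b_t}\le q^\tau$. Consider any other successful time $t$. Let $t'$ be the next successful time, and put $b=b_{t'}$.

Levels do not increase before time $\tau$, so (10) gives $t<\sigma_b\le t'$. By (10) again, $i=t+b_t-\sigma_b$ satisfies $b\le i<b_t$. Conditions (T1) and (T2) for the test at time $t$ now show that $J_{b,i}$ occurs. Different times $t$ give different values of $b$. Therefore
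$$\sum_{t\text{ successful}}q^{t+b_t}\le q^\tau\mathbf 1_{1\le\tau<\infty}+\sum_{b\ge1}\sum_{i\ge b}q^{\sigma_b}\mathbf 1_{J_{b,i}}.$$
Taking expectations and using $\mathbb Eq^{\sigma_b}=\mathbb P(\sigma_b\le T)$ gives
$$\Phi\le\Delta_W+3\sum_{b\ge1}\rho^b\,\mathbb P(\sigma_b\le T).$$

If $\sigma_b\le T$, then either $1\le\tau\le T$ or $\alpha_T>\rho^b$. Summing geometric series,
$$\sum_{b\ge1}\rho^b\mathbf 1_{\sigma_b\le T}\le2\rho\,\mathbf 1_{1\le\tau\le T}+2\alpha_T.$$
Thus
$$\Phi\le(1+6\rho)\Delta_W+6\Delta_Y.\tag{11}$$

Since $\theta\le\rho$ and $(1-14\rho)/(1+6\rho)\ge1-20\rho$, inequalities (9) and (11) imply (8).

### Conclusion

Write $[X]$ for $\mathbb P(X\in\mathcal F)$. Condition on $S$, apply (8) to the increasing family $\{D:D+S\in\mathcal F\}$, and average over $S$. This gives
$$[B+W+S]-[B+S]\ge\mu\big([B+W+S+Y]-[B+W+S]\big)-\beta.$$
The multiset $S$ is empty with probability $1/(1+\mu)$. Conditioned on being nonempty, it has the law of $S+Y$. Hence
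$$\mu\big([B+W+S+Y]-[B+W+S]\big)=[B+W+S]-[B+W].$$
The last two displays give $[B+S]\le[B+W]+\beta$. ∎

## 6. Proof of Theorem 1

Let $P_0$ be either $P$ or $(\mathrm{Id}+P)/2$, and put $\lambda=\lambda(P_0)$. We prove (b) with $\lambda$ in place of $\lambda(P)$.

This also proves (a). For mean-zero $f$,
$$\|(f+Pf)/2\|_2^2\le(1-\gamma/2)\|f\|_2^2,$$
so the second choice of $P_0$ has $\lambda\le e^{-\gamma/4}$. Now take $\varepsilon=1$ and $k=\lceil4C_1\gamma^{-1}\log(2+n/m)\rceil$, and note that $\gamma\le2$.

Assume $\varepsilon\le1$ and put $\rho=\varepsilon/100$. Below, $m$ is large in terms of $\varepsilon$, and the constants $c>0$ depend only on $\varepsilon$.

**Parameters.** Set
$$\theta=m^{-1/4},\qquad M=\lceil m^{1/4}\rceil,\qquad s_j=(1+\rho)2^{-j}m,\qquad J=\lfloor\tfrac14\log_2m\rfloor.$$
Then $m^{3/4}\le s_J\le3m^{3/4}$. Choose an integer $j_0=j_0(\rho)$ such that
$$\sum_{j\ge1}2^{-j}\lceil j/j_0\rceil\le1+\rho,$$
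and take $C_\varepsilon\ge12j_0/\rho$. For $1\le j\le J$ put $k_j=k\lceil j/j_0\rceil$ and $Q_j=P_0^{k_j}$.

Since $2+n/s_j\le(2+n/m)^{2j}$ and $2^{1/\rho}\ge4/\rho^2$, we have
$$\lambda(Q_j)\le(2+n/m)^{-12j/\rho}\le(2+n/s_j)^{-6/\rho}\le\tfrac14\rho^2(2+n/s_j)^{-5/\rho}.$$
So Proposition 4 applies with $s=s_j$ and $Q=Q_j$, and its error is at most $\exp(-cm^{1/4})$.

**Replacing half of the independent edges.** Write $N_{s_{j-1}}=N+N'$, where $N$ and $N'$ are independent copies of $N_{s_j}$. Let $r_j=\lceil(1+\rho)s_j/\mu\rceil$, so that $r_j\ge m^{1/2}$.

By Chernoff bounds, $r_j$ independent copies of $S$ have total size at least $|N'|$, except with probability $\exp(-cm^{1/2})$. They can therefore be coupled to contain $N'$ with this error. Add $M-1$ strands to form the background $B$. Then use Proposition 4 to replace the copies of $S$ by strands, one at a time. We obtain
$$N_{s_{j-1}}\preceq_{\exp(-cm^{1/4})}N_{s_j}+\mathcal W_j,$$
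where $\mathcal W_j$ is an independent sum of $M-1+r_j$ independent strands defined using $Q_j$.

Also $I_m\preceq_{\exp(-cm)}N_{s_0}$. Chaining these relations gives
$$I_m\preceq_{\exp(-cm^{1/4})}N_{s_J}+\mathcal W_1+\dots+\mathcal W_J,\tag{12}$$
with independent summands.

**Counting steps.** Except with probability $\exp(-cm^{1/2})$, we have $|N_{s_J}|\le6m^{3/4}$ and, for every $j$,
$$|\mathcal W_j|\le(1+\rho)(M+r_j)/\theta\le(1+30\rho)s_j.$$
Condition on $|N_{s_J}|$ and on all strand lengths, and assume that these bounds hold.

A step of $Q_j$ can be performed by $k_j$ steps of $P$, or in the lazy case by a Binomial$(k_j,1/2)$ number of them. Hence a strand of $\mathcal W_j$ with $T$ edges is contained in a stationary $P$-walk of length $(k_j+1)T$. Each edge of $N_{s_J}$ is a stationary walk of length one.

The right side of (12) is therefore contained in a sum of at most $8m^{3/4}$ independent stationary $P$-walks. Their total length is at most
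$$6m^{3/4}+(1+30\rho)\sum_{j=1}^J(k_j+1)s_j\le(1+40\rho)(k+1)m.$$

**Joining the walks.** Cut pieces of the required lengths from a single walk. Before each piece, leave a gap of $g=k\lceil m^{1/8}\rceil$ steps of $P_0$, which uses at most $g$ steps of $P$.

The $L^2$ contraction gives
$$\|P_0^g(x,\cdot)-\pi\|_{TV}\le\lambda^g/\sqrt{\pi(x)}.$$
The average of the right side over $x\sim\pi$ is at most $\sqrt n\,\lambda^g$. For simple random walk on a simple graph, $\pi(x)\ge n^{-2}$, so the right side is at most $n\lambda^g$ for every $x$. This last bound handles an arbitrary starting vertex.

Since $\lambda^k\le\min\{1/2,m/n\}$, we have $n\lambda^g\le2m\,2^{-m^{1/8}}$. Summing over the gaps, the pieces are within total variation distance $\exp(-cm^{1/8})$ of independent stationary walks. The gaps use at most $16km^{7/8}$ steps, so everything fits in $(1+\varepsilon)(k+1)m$ steps.

For large $m$ the errors add up to less than $\exp(-m^{1/9})$. Strassen's theorem now gives the coupling. ∎

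**Remark (vertices).** Sections 2–5 use only that $P$ preserves $\pi$. We may therefore replace $P$ by the identity in the definition of the sampled walk, keeping $Q_j=P^{k_j}$. Each recorded vertex then costs $k_j$ steps. So, under the hypotheses on $m$ and $k$ in (b), the first $\lceil(1+\varepsilon)km\rceil$ *states* of the chain contain $m$ independent samples from $\pi$, with the same error bound. If $m\ge n$ and $\lambda(P)$ is small enough, $(1+\varepsilon)m$ steps suffice.

## 7. Thresholds

**Proof of Theorem 2(a).** Choose $j$ with $2^{-j}\le\delta/3$. The graph $G[jm_c]$ is a union of $j$ independent copies of $G[m_c]$, so it lies in $\mathcal F$ with probability at least $1-\delta/3$.

Since $\varnothing\notin\mathcal F$, we have $m_c\ge\log2$. Take $m=\lceil C'm_c\rceil$, with $C'$ large in terms of $\delta$. By Markov's inequality, $I_m$ can be coupled to contain $G[jm_c]$ except with probability $\delta/3$. Theorem 1(a) applies to this $m$ with error at most $\delta/3$. ∎

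For part (b) we use the theorem of Park and Pham [PP] in the following form. Suppose that the minimal members of a nontrivial increasing family $\mathcal F$ have size at most $\ell$, where $\ell\ge2$. Let $p_c$ be the density at which a binomial random set lies in $\mathcal F$ with probability $1/2$. Then there are $p\ge p_c/(K\log\ell)$ and a family $\mathcal G$ such that every member of $\mathcal F$ contains a member of $\mathcal G$, and
$$\sum_{A\in\mathcal G}p^{|A|}\le\tfrac12.$$
Here $K$ is an absolute constant.

**Proof of Theorem 2(b).** Constants may depend on $\gamma_0$, $a$ and $\ell$. We may assume that $t\le m_c$ and $\ell\ge2$.

We have $p_c=1-e^{-m_c/e(G)}$ and $p_c^\ell\le1/2$, so $p_c\ge c\,m_c/e(G)$. Take $p$ and $\mathcal G$ as above. Then $p\ge c'm_c/e(G)$. No member of $\mathcal G$ is empty, and members with more than $\ell$ edges may be discarded.

Let $d$ be the degree of $G$. From any starting point, the expected number of visits to a vertex $y$ before time $t$ is at most
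$$\sum_{i<t}P^i(y,y)\le\frac tn+\frac2\gamma,$$
by the spectral decomposition. So, from any starting point, a given edge is traversed within $t$ steps with probability at most
$$u=\frac2d\Big(\frac tn+\frac2\gamma\Big)=\frac{t+2n/\gamma}{e(G)}\le Cp.$$
From stationarity this probability is at most $t/e(G)\le C(t/m_c)p$.

Let $A\in\mathcal G$. Sum over the orders in which its edges are first traversed, and apply the strong Markov property. This gives
$$\mathbb P(A\subseteq\Gamma_t)\le|A|!\,\frac t{e(G)}\,u^{|A|-1}\le C'\frac t{m_c}\,p^{|A|}.$$
Summing over $A\in\mathcal G$ completes the proof. ∎

**Proof of Corollary 3(a).** For $np\ge C\log n$, the walk on $G(n,p)$ has $\lambda(P)=O((np)^{-1/2})$ with high probability [HKP]. For large $C$, Theorem 1(b) with $k=1$ shows that the trace contains $m'=\lceil(1+\varepsilon/4)m\rceil$ independent uniform edges of the host, with high probability.

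The number of repetitions among these edges is stochastically dominated by a Binomial$(m',m'/e(G))$ variable. For large $C$, at least $m$ of them are therefore distinct with high probability. The law of $G(n,p)$ is invariant under all permutations of the $\binom n2$ pairs. Hence the first $m$ distinct samples, when they exist, form a uniformly random $m$-set of pairs. ∎

**Proof of Corollary 3(b).** We use the sandwich theorem of Behague, Il'kovič and Montgomery [BIM]. For $d\gg\log n$, a random $d$-regular graph $G$ can be coupled so that $G_-\subseteq G\subseteq G_+$ with high probability, where $G_\pm$ are binomial random graphs with edge probabilities $(1+o(1))d/n$.

By [HKP] and degree concentration, the second smallest Laplacian eigenvalue of $G_-$ is at least $(1-o(1))d$ with high probability. Adding edges cannot decrease this eigenvalue. So $G$ has $\gamma\ge1-o(1)$ with high probability.

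Put $m_*=n^{2-1/m_0(H)}$, so that $n\le m_*\ll nd$. For fixed $a>0$, the graph $G[am_*]$ is sandwiched between binomial random graphs with edge probabilities $(2a+o(1))n^{-1/m_0(H)}$. By Bollobás's theorem [Bol], $n^{-1/m_0(H)}$ is the threshold for containing $H$ in a binomial random graph.

Let $m_c$ be the threshold for containing $H$ in the host $G$. Markov's inequality now shows that for each $\delta>0$ there is $a>0$ such that, for large $n$,
$$\mathbb P\big(am_*\le m_c\le m_*/a\big)\ge1-\delta.$$
On this event, Theorem 2(a) handles $t\gg m_*$ and Theorem 2(b) handles $t\ll m_*$. Let $\delta\to0$. ∎

## 8. Sharpness

**The bound in Theorem 1(a).** Let $P_1$ be simple random walk on a cubic expander, and let $P=(1-a)\mathrm{Id}+aP_1$ with $0<a\le1$. Then $\gamma$ has order $a$. Suppose $C\le m\le n$.

With probability at least $3/4$, the chain makes at most $r=\lfloor4at\rfloor$ moves by time $t$. The initial vertices of the edges of $I_m$ are independent and uniform. The probability that they all lie on some $r$-step walk in the expander is at most
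$$n\,3^r\Big(\frac{r+1}n\Big)^m.$$
Put $x=n/m\ge1$. If $r+1\le c\,m\log(2+x)$ for a sufficiently small absolute $c$, this is at most
$$mx\,(2\sqrt x)^{-m}\le m2^{-m}<\tfrac14.$$
Thus even a coupling that succeeds with probability $1/2$ requires $t\ge c'\gamma^{-1}m\log(2+n/m)$.

**The constant $2$.** On $K_n$, a sample of $n$ independent edges touches $(1-e^{-2}+o(1))n$ vertices with high probability. A walk of length $cn$ visits $(1-e^{-c}+o(1))n$ vertices. Containment therefore requires $c\ge2$.

**The hypotheses of Theorem 2(b).** The assumption $m_c\ge an$ cannot be dropped, because a fixed forest can appear much earlier in the trace on $K_n$ than in $G(n,m)$ [KM].

The bound on the size of minimal members cannot be dropped either. On $K_n$, the trace at time $n$ has maximum degree $(2+o(1))\log n/\log\log n$, since each visit contributes two edges. For every fixed $C$, the graph $K_n[Cn]$ has maximum degree only $(1+o(1))\log n/\log\log n$. So at linear time, a comparison for all increasing properties can hold only in the direction given by Theorem 1.

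## References

[ACHZ] E. Arias-Castro, E. Candès, H. Helgason and O. Zeitouni, Searching for a trail of evidence in a maze, *Ann. Statist.* 36 (2008).

[AKS] M. Ajtai, J. Komlós and E. Szemerédi, Deterministic simulation in LOGSPACE, *Proc. STOC* (1987).

[BIM] N. Behague, D. Il'kovič and R. Montgomery, A proof of the Kim–Vu sandwich conjecture, arXiv:2510.20765.

[BL] B. Barber and E. Long, Random walks on quasirandom graphs, *Electron. J. Combin.* 20(4) (2013).

[Bol] B. Bollobás, Threshold functions for small subgraphs, *Math. Proc. Cambridge Philos. Soc.* 90 (1981).

[ČT] J. Černý and A. Teixeira, Random walks on torus and random interlacements: macroscopic coupling and phase transition, arXiv:1411.7795.

[CW] Y. Chen and Y. Wang, Note on the trace of random walks on pseudorandom graphs, arXiv:2602.10970.

[FKMP] A. Frieze, M. Krivelevich, P. Michaeli and R. Peled, On the trace of random walks on random graphs, *Proc. London Math. Soc.* 116 (2018).

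[Gil] D. Gillman, A Chernoff bound for random walks on expander graphs, *SIAM J. Comput.* 27 (1998).

[HKP] C. Hoffman, M. Kahle and E. Paquette, Spectral gaps of random graphs and applications, *Int. Math. Res. Not.* (2021).

[JMR] F. G. Jeronimo, T. Mittal and S. Roy, Pseudorandomness of expander walks via Fourier analysis on groups, arXiv:2507.14445.

[KM] M. Krivelevich and P. Michaeli, Small subgraphs in the trace of a random walk, *Electron. J. Combin.* 24(1) (2017), P1.28.

[KS] J. Komlós and E. Szemerédi, Limit distribution for the existence of Hamiltonian cycles in a random graph, *Discrete Math.* 43 (1983).

[PP] J. Park and H. T. Pham, A proof of the Kahn–Kalai conjecture, *J. Amer. Math. Soc.* 37 (2024).

[PT] S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements, *J. Eur. Math. Soc.* 17 (2015).

[Str] V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).
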